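\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemmaA}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Static potentials, horizons, and shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Huang, Martin, and Miao that a static potential on an asymptotically flat manifold vanishes on the horizon boundary. It rests on the second variation of one shortest path. The boundary is never required to be stable or area minimizing, so the extra hypothesis previously imposed in dimensions $n\ge 8$ is removed. We also shorten the proof of their theorem on unbounded static potentials.
\end{abstract}
\maketitle

This note gives simpler proofs of the two main results of L.-H.~Huang, D.~Martin, and P.~Miao~\cite{HMM} on static potentials and minimal hypersurfaces. Definitions and conventions are collected in Appendices~\ref{section:af} and~\ref{section:static}.

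\begin{theorem}\label{theorem:horizon}
Let $(M,g)$ be an asymptotically flat manifold of dimension $n\ge 3$ whose boundary, possibly empty, is minimal and contains every closed minimal hypersurface of $M$. Then every static potential $V$ on $M$ vanishes on $\partial M$.

If $V$ is also bounded, then it has no zero in the interior of $M$, and so has one sign there.
\end{theorem}

This is \cite[Theorem 1]{HMM}, without the assumption made there for $n\ge 8$ that $\partial M$ is locally area minimizing. The proof in \cite{HMM} starts from the minimizing property, which for $n\le 7$ comes from geometric measure theory. A first eigenfunction argument of Miao~\cite{Miao} then shows that $V$ vanishes everywhere or nowhere on each boundary component. In the second case, a monotonicity formula of G.~Galloway~\cite{Galloway} yields a foliation by minimal hypersurfaces. The statement on the sign uses, in addition, the expansion of harmonic functions and unique continuation at infinity.

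None of these steps is needed below. We show that $V$ has a zero on every path from $\partial M$ to a large coordinate sphere. The region that can be reached from infinity without crossing a zero is therefore bounded by a closed hypersurface inside the zero set. That hypersurface is totally geodesic, so it can only be $\partial M$.

The statement about paths, Lemma~\ref{lemma:path}, has close predecessors. The idea of joining a minimal surface to a large sphere by a shortest path in the metric $V^{-2}g$ is taken from Galloway and Miao~\cite[Theorem 3.1]{GM}. They argue by the monotonicity formula, the maximum principle, and an analysis of cut points, and they allow $M$ a boundary when $V$ is assumed to vanish on it \cite[Remark 3.3]{GM}. For positive $V$ the lemma is contained in a result of Huang and D.~Lee~\cite[Corollary 1.8]{HL}, who point to the classical argument of T.~Frankel~\cite{Frankel}. In dimension three, A.~Carrasco and M.~Mars~\cite{CM} obtained a related non-penetration theorem from the existence of outermost marginally trapped surfaces, and noted that it recovers the result of \cite{Miao}. We prove the lemma directly by Frankel's method. What we add is that it implies Theorem~\ref{theorem:horizon} with no prior information on the sign of $V$ or on the area of $\partial M$.

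The second result is \cite[Theorem 2]{HMM}.

\begin{theorem}\label{theorem:unbounded}
Let $(M,g)$ be an asymptotically flat manifold of dimension $3\le n\le 7$ whose boundary is empty or minimal. If an unbounded static potential is defined on some end, then $M$ contains a complete, non-compact, area minimizing hypersurface.
\end{theorem}

Here we follow \cite{HMM} in taking a limit of Plateau solutions with boundary in the zero set of $V$, so standard geometric measure theory is used. The difficulty is to keep the solutions from escaping to infinity. In \cite{HMM} this is done with the theorem of Galloway and Miao. We do it by inserting $V$ into the stability inequality. Sections~\ref{section:horizon} and~\ref{section:unbounded} are independent of each other.

\section{Proof of Theorem~\ref{theorem:horizon}}\label{section:horizon}

Evaluated on a unit vector $T$, the static equation reads
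\begin{equation}\label{equation:unit}
\Delta V-\nabla^2V(T,T)+V Ric(T,T)=0 .
\end{equation}
The left side is what takes the place of the Ricci curvature in the second variation of $\int V^{-1}ds$. (Second variation formulas for such weighted lengths are known; see, for example, \cite[Section~2]{HW}.)

\begin{lemma}[{Compare \cite[Theorem 3.1]{GM} and \cite[Corollary 1.8]{HL}}]\label{lemma:path}
Let $(\Omega,g)$ be a compact manifold with a static potential $V$. Suppose $\partial\Omega$ is the disjoint union of closed hypersurfaces $\Sigma_0$ and $\Sigma_1$, with $H\ge 0$ on $\Sigma_0$ and $H>0$ on $\Sigma_1$ for the outward normal $\nu$. Then $V$ has a zero on every path from $\Sigma_0$ to $\Sigma_1$.
\end{lemma}

\begin{proof}
If not, we may assume that some path in $\{V>0\}$ joins $\Sigma_0$ to $\Sigma_1$. Put $w=1/V$. Among such paths we minimize
\[
\mathcal L(\gamma)=\int_\gamma w\,ds .
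\]
Let $\Lambda=\max_\Omega|\nabla V|$. If $\mathcal L(\gamma)\le L$, then $\log V$ varies by at most $\Lambda L$ along $\gamma$, so
\[
0<\operatorname{dist}(\Sigma_0,\Sigma_1)\le \operatorname{length}(\gamma)\le L\max_\gamma V\le Le^{\Lambda L}\min_\gamma V .
\]
A minimizing sequence thus has bounded length and stays in a compact subset of $\{V>0\}$. By the Arzel\`a--Ascoli theorem there is a minimizer $\gamma$, with endpoints $p_0\in\Sigma_0$ and $p_1\in\Sigma_1$. It meets $\partial\Omega$ nowhere else, since otherwise it could be shortened. By the first variation, its unit tangent $T$ satisfies
\begin{equation}\label{equation:first}
\nabla_T(wT)=\nabla w,\qquad T=-\nu\ \text{ at } p_0,\qquad T=\nu\ \text{ at } p_1 .
\end{equation}

Let $X$ be a unit normal field along $\gamma$ that is parallel in the normal bundle, which means that $\nabla_TX$ is a multiple of $T$. Since $X$ is tangent to $\partial\Omega$ at $p_0$ and $p_1$, it is the velocity of a variation $\gamma_t$ in $\Omega$ with endpoints on $\partial\Omega$. Let $Y$ be the acceleration of the variation at $t=0$, and let $K$ denote sectional curvature. At $t=0$, the usual formulas for the length element give
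\[
\partial_t|\gamma_t'|=\langle\nabla_TX,T\rangle,\qquad
\partial_t^2|\gamma_t'|=-K(X,T)+\langle\nabla_TY,T\rangle .
\]
Therefore
\begin{align*}
0\le \frac{d^2}{dt^2}\Big|_{t=0}\mathcal L(\gamma_t)
={}&\int_\gamma\Big(\nabla^2w(X,X)+2\,dw(X)\langle\nabla_TX,T\rangle-wK(X,T)\Big)\,ds\\
&+\int_\gamma\Big(dw(Y)+w\langle\nabla_TY,T\rangle\Big)\,ds .
\end{align*}
By \eqref{equation:first}, the second integrand is the derivative of $\langle Y,wT\rangle$, and at each endpoint we have $\langle Y,\nu\rangle=-A(X,X)$. Also by \eqref{equation:first}, $\langle\nabla_TX,T\rangle=-\langle X,\nabla_TT\rangle=-dw(X)/w$. Since
\[
\nabla^2w-2w^{-1}dw\otimes dw=-V^{-2}\nabla^2V,
\]
the inequality becomes
\[
\int_\gamma V^{-2}\Big(\nabla^2V(X,X)+VK(X,T)\Big)\,ds+\frac{A(X,X)}{V}(p_0)+\frac{A(X,X)}{V}(p_1)\le 0 .
\]
Sum over a parallel orthonormal frame $X_1,\dots,X_{n-1}$ of the normal bundle. The integrands add up to zero by \eqref{equation:unit}. This leaves $(H/V)(p_0)+(H/V)(p_1)\le 0$, contrary to the assumption on $H$.
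\end{proof}

The only other input is that $\nabla V\neq0$ on the zero set of $V$, that this set is totally geodesic, and that $|\nabla V|$ is locally constant on it. The short proof is recalled in Lemma~\ref{lemma:zero}.

\begin{proof}[Proof of Theorem~\ref{theorem:horizon}]
Attach an open collar to $\partial M$ to obtain a manifold $\widehat M$ without boundary, and extend $V$ to a $C^2$ function on $\widehat M$. No equation is imposed on the extension. If the collar is thin, $Z=V^{-1}(0)$ is a regular level set in $\widehat M$.

Fix $r$ so large that $S_r$ has positive mean curvature. Let $U$ be the union of those components of $\widehat M\setminus Z$ that meet $M\setminus B_r$. By Lemma~\ref{lemma:path} with $\Omega=B_r$, $\Sigma_0=\partial M$, and $\Sigma_1=S_r$, none of these components meets $\partial M$. Hence
\[
M\setminus B_r\subset\overline U\subset M,
\]
and the topological boundary $\Sigma$ of $\overline U$ in $\widehat M$ is a compact subset of $Z\cap B_r$.

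Each point of $Z$ lies in a small ball that $Z$ cuts into two connected halves, and each half is either contained in $U$ or disjoint from $U$. If exactly one half is contained in $U$, then $\Sigma$ coincides with $Z$ in the ball. Otherwise $\Sigma$ misses the ball. Thus $\Sigma$ is a closed hypersurface of $M$, possibly empty, on which $V=0$. It is totally geodesic, so $\Sigma\subset\partial M$ by hypothesis. The interior of $M$ is connected, meets $\overline U$, and misses $\Sigma$. It follows that $\overline U=M$, and so $\partial M=\Sigma\subset Z$.

Now suppose $|V|\le C$. Then $\nabla^2V\to0$ at infinity by \eqref{equation:static}. Fix $\ell>0$. For $x$ far out, Taylor's formula along the geodesic of length $\ell$ from $x$ in the direction of $\nabla V$ gives
\[
|\nabla V(x)|\le \frac{2C}{\ell}+\frac{\ell}{2}\sup_{\operatorname{dist}(x,y)\le\ell}|\nabla^2V(y)| .
\]
Since $\ell$ is arbitrary, $\nabla V\to0$ at infinity. On a component of $Z\cap M$ the function $|\nabla V|$ is a positive constant, so the component is compact. As $\partial M$ is a union of components of $Z$, an interior zero of $V$ would lie on a closed minimal hypersurface disjoint from $\partial M$. No such hypersurface exists.
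\end{proof}

\section{Proof of Theorem~\ref{theorem:unbounded}}\label{section:unbounded}

The potential is used as a test function on closed hypersurfaces in \cite{Miao} and \cite[Lemma 4]{HMM}. The same computation gives more when the hypersurface has a boundary in the zero set.

\begin{lemma}\label{lemma:stable}
Let $V$ be a static potential on a connected manifold of dimension $n\ge3$. Let $\Sigma$ be a compact, connected, two-sided, stable minimal hypersurface. Suppose $\partial\Sigma$ is nonempty and lies on a strictly convex hypersurface $S$. If $V=0$ on $\partial\Sigma$, then $V=0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\nu$ be a unit normal of $\Sigma$. Since $\Sigma$ is minimal, \eqref{equation:unit} says that $\Delta_\Sigma V+Ric(\nu,\nu)V=0$. Stability and integration by parts give
\[
\int_\Sigma|A|^2V^2\,d\sigma\le\int_\Sigma\Big(|\nabla_\Sigma V|^2-Ric(\nu,\nu)V^2\Big)\,d\sigma=0 .
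\]
So $A=0$ wherever $V\ne0$. By Lemma~\ref{lemma:zero}, $A=0$ also on any open subset of $\Sigma$ where $V$ vanishes. By continuity, $\Sigma$ is totally geodesic.

Take a unit speed curve $c$ in $\partial\Sigma$, and let $\kappa=\nabla_{c'}c'$ at the point $p=c(0)$. The vector $\kappa$ is tangent to $\Sigma$ because $A=0$, and transverse to $S$ by strict convexity. Hence $\kappa$ and $T_p\partial\Sigma$ span $T_p\Sigma$. Since $\nabla^2V=0$ at $p$ by \eqref{equation:static},
\[
0=(V\circ c)''(0)=dV(\kappa).
\]
Thus both $V$ and $\nabla_\Sigma V$ vanish at $p$. As $\Sigma$ is totally geodesic, \eqref{equation:static} restricts to $\nabla_\Sigma^2V=VQ|_{T\Sigma}$. Lemma~\ref{lemma:zero}, applied on $\Sigma$, shows that $V|_\Sigma$ is identically zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:unbounded}]
Let $V$ be an unbounded static potential on the end $N$. By Lemma~\ref{lemma:linear}, after rotating the chart and scaling $V$, we have $\partial V\to(0,\dots,0,1)$ at infinity. The functions $y\mapsto V(ry)/r$ then converge to $y^n$ in $C^1$ on the unit sphere. Choose $r_0$ so that, on $N\cap\{|x|\ge r_0\}$, the function $|x|^2$ is strictly convex, $V$ has no zero on the $x^n$-axis, and each $\Gamma_r=V^{-1}(0)\cap S_r$ is a graph over the equator. For $r>r_0$, let $\Sigma_r$ be the Plateau solution with boundary $\Gamma_r$ given by (P1) in Appendix~\ref{section:af}.

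We claim that $\Sigma_r$ meets $N\cap S_{r_0}$. Otherwise, being connected, it lies in $N\cap\{|x|>r_0\}$, where $V$ is defined. Then $V=0$ on $\Sigma_r$ by Lemma~\ref{lemma:stable}, so $\Sigma_r$ misses the $x^n$-axis of $\mathbb R^n$. This is impossible, because $\Gamma_r$ links that axis.

Next let $r_0<\rho<r$. The shell $W=N\cap\{\rho<|x|<r\}$ is simply connected, so the component $\Sigma'$ of $\Sigma_r\cap W$ adjacent to $\Gamma_r$ cuts $W$ into two parts. The boundary of either part, with its cap in $S_r$ removed, spans $\Gamma_r$ and consists of $\Sigma'$ and a subset of $S_\rho$. Comparison of areas gives $|\Sigma_r\cap B_\rho|\le|S_\rho|$.

By (P2), a subsequence of the $\Sigma_r$ converges as $r\to\infty$, and the limit has a complete area minimizing component that meets $N\cap S_{r_0}$. This component is not compact, because $|x|^2$ is strictly subharmonic on its intersection with $N\cap\{|x|\ge r_0\}$ and cannot attain a maximum there.
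\end{proof}

\appendix
\section{Asymptotically flat manifolds and Plateau solutions}\label{section:af}

We work in the setting of \cite{HMM}. A connected manifold $M$ of dimension $n\ge3$ with a $C^{2,\alpha}_{\mathrm{loc}}$ metric $g$ is \emph{asymptotically flat} if, outside a compact set, it is a finite union of \emph{ends}, each identified with the exterior of a ball in $\mathbb R^n$ in such a way that
\[
\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-q-k}),\qquad k=0,1,2,
\]
for some $q>\frac{n-2}{2}$. Integrability of the scalar curvature, also assumed in \cite{HMM}, is not needed. We write $S_r$ for the union of the spheres $\{|x|=r\}$ in all the ends, and $B_r$ for the compact region bounded by $S_r$ and $\partial M$.

For a hypersurface with unit normal $\nu$ we set $A(X,X)=\langle\nabla_X\nu,X\rangle$ and $H=\operatorname{tr}A$. Since $\nabla^2|x|^2=2g+O(|x|^{-q})$, large spheres $S_r$ are strictly convex and have $H>0$ for the outward normal.

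In \cite{HMM}, \emph{horizon boundary} means the hypothesis of Theorem~\ref{theorem:horizon}, together with local area minimization if $n\ge8$. It makes no difference if one excludes only closed minimal hypersurfaces in the interior: by the strong maximum principle, a connected one that touches $\partial M$ is a component of $\partial M$.

The rest of this appendix concerns only Theorem~\ref{theorem:unbounded}. A \emph{Plateau solution} minimizes area among all integral currents in $M$ with the same boundary. A complete non-compact hypersurface is \emph{area minimizing} if its intersection with each large $B_r$ is a Plateau solution. For $3\le n\le7$ and $\partial M$ empty or minimal, we use the following standard facts.
\begin{enumerate}
\item[(P1)] For large $r$, every embedded $C^{2,\alpha}$ sphere $\Gamma\subset S_r$ of dimension $n-2$ bounds a Plateau solution. It is a compact, connected, oriented, embedded minimal hypersurface in $B_r\setminus\partial M$. It is $C^2$ up to $\Gamma$, and it meets $S_r$ transversely and only along $\Gamma$.
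\item[(P2)] Suppose a sequence of such solutions with $r\to\infty$ has locally uniformly bounded area, and each of them meets a fixed compact set. Then a subsequence converges to a current whose support is a properly embedded hypersurface without boundary that meets the same set. Each component of the support is minimal, and each non-compact component is area minimizing.
\end{enumerate}
See \cite[Chapters 6 and 7]{Simon} for existence, compactness, and interior regularity, \cite{HS,Steinbruechel} with the Schauder estimates for boundary regularity, and \cite{SW} for the maximum principle at the barriers $\partial M$ and $S_r$. Connectedness in (P1) holds because a closed component could be discarded.

\section{Static potentials}\label{section:static}

A \emph{static potential} is a solution $V\not\equiv0$ of $\nabla^2V-(\Delta V)g-VRic=0$. Taking the trace puts this equation in the form
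\begin{equation}\label{equation:static}
\nabla^2V=VQ,\qquad Q=Ric-\frac{R_g}{n-1}\,g .
\end{equation}
Weak solutions are $C^{2,\alpha}$ in the interior by elliptic regularity. Along any curve, \eqref{equation:static} is a homogeneous linear system of ordinary differential equations for $(V,\nabla V)$. So $V$, $\nabla V$, and $\nabla^2V$ stay bounded near $\partial M$, and \eqref{equation:static} then shows that $V$ is $C^{2,\alpha}$ up to the boundary.

Both lemmas below are well known. We include the proofs so that no result on static potentials has to be quoted.

\begin{lemmaA}[{See \cite[Proposition 2.6]{Corvino} and \cite[Lemma 2.1]{GM}}]\label{lemma:zero}
On a connected manifold, possibly with boundary, let $V\not\equiv0$ solve $\nabla^2V=VQ$ for some continuous tensor $Q$. Then $\nabla V\ne0$ at every zero of $V$. Any hypersurface contained in $V^{-1}(0)$ is totally geodesic, and $|\nabla V|$ is locally constant on it.
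\end{lemmaA}

\begin{proof}
If $V$ and $\nabla V$ vanished at one point, they would vanish along every curve from that point, by uniqueness for the linear system above. On a hypersurface contained in $V^{-1}(0)$ we have $\nabla^2V=0$, so $\nabla V$ is a nonzero parallel normal field.
\end{proof}

The next lemma is used only for Theorem~\ref{theorem:unbounded}.

\begin{lemmaA}[{See \cite{BC,MT}}]\label{lemma:linear}
If $V$ is an unbounded static potential on an end, then its coordinate gradient $\partial V$ tends to a nonzero vector at infinity.
\end{lemmaA}

\begin{proof}
Decreasing $q$, we may assume $\frac12<q<1$. By \eqref{equation:static}, on a region $\{|x|\ge r_1\}$,
\begin{equation}\label{equation:hessian}
|\partial^2V|\le C|x|^{-1-q}\big(|\partial V|+|x|^{-1}|V|\big).
\end{equation}
Let $\mu(r)=1+\max_{r_1\le|x|\le r}|\partial V|$. Integration along rays gives first $|V(x)|\le C|x|\,\mu(|x|)$ and then
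\[
\mu(r)\le C+C\int_{r_1}^r s^{-1-q}\mu(s)\,ds .
\]
By Gronwall's inequality $\mu$ is bounded, so $\partial^2V=O(|x|^{-1-q})$. Integrating along rays and great circles, we get $\partial V=a+O(|x|^{-q})$ for some $a\in\mathbb R^n$. If $a=0$, then $V=O(|x|^{1-q})$, and \eqref{equation:hessian} improves the decay to $\partial V=O(|x|^{-2q})$. Since $2q>1$, this would make $V$ bounded.
\end{proof}

\end{document}
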